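\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ais}{ai-semiring}
\newcommand{\cF}{\mathsf F}
\newcommand{\cO}{\mathsf O}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\new}{new}

\numberwithin{equation}{section}

\begin{document}

\title{The word problem for free Burnside semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for all $n\ge2$ and $m\ge1$, the free additively idempotent semiring of rank~3 satisfying $x^n\approx x^{n+m}$ has an unsolvable word problem, and that the identities common to all finite additively idempotent semirings satisfying this law have no finite, and even no recursively enumerable, basis. More generally, finitely many one-variable identities whose sides have degree at least~2 define a variety with a decidable equational theory if and only if each of them equates terms of the same degree.
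\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
By an \emph{additively idempotent semiring}, or \emph{\ais}, we mean a set with a semilattice operation $+$ and an associative multiplication that distributes over $+$ on both sides. We write $\mathbf u\le\mathbf v$ for the identity $\mathbf u+\mathbf v\approx\mathbf v$.

Much of the recent work on identities of \ais{}s concerns individual finite algebras. Addressing a problem of Jackson, Ren, and Zhao~\cite{JRZ}, Gusev and Volkov~\cite{GV} proved that almost all \ais{}s arising from finite combinatorial inverse semigroups lack a finite identity basis. That problem has since been settled by Shaprynski\v{\i}~\cite{Sha} and by Shao and Yue~\cite{SY}. Ren, Yue, and Zhou~\cite{RYZ} have shown that the central example, the 6-element Brandt semiring, lies in no finitely based locally finite variety.

Behind these results stand the \emph{Burnside identities}
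\begin{equation}
\label{eq:burnside}
x^n\approx x^{n+m},\qquad n,m\ge1.
\end{equation}
Every finite \ais\ satisfies one of them, and the Brandt semiring, as well as all the critical semirings used in~\cite{GV}, satisfies $x^2\approx x^3$. Thus any identity basis of a finite \ais\ is a basis inside a Burnside variety, and one would like to know which identities hold in that variety itself.

For groups and semigroups this is a classical question. Free Burnside groups of sufficiently large exponent have a solvable word problem under the divisibility conditions of~\cite{Adian,Ivanov}. For semigroups the question goes back to Brzozowski~\cite{Brz}. The word problem was solved for all $n\ge3$ through the work of de Luca and Varricchio~\cite{dLV}, McCammond~\cite{McC}, do Lago~\cite{doLago}, and Guba~\cite{Guba}; see the survey~\cite{dLS}. For \ais{}s, the study of free Burnside objects was started by Ku\v{r}il and Pol\'ak~\cite{KP} and has concentrated on the case $n=1$, which is tied to the Burnside problem for groups~\cite{GK,RZ,RZS}. Here we treat all cases with $n\ge2$, and the answer is opposite to the one known for semigroups.

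\subsection{Overview of main results}
We consider the following questions.

\begin{problem}
\label{prob:main}
Let $n\ge2$. Is there an algorithm that recognizes the \ais\ identities following from~\eqref{eq:burnside}? Can the identities of all finite \ais{}s satisfying~\eqref{eq:burnside} be derived from finitely many of them?
\end{problem}

Both answers are negative for every choice of the parameters.

\begin{theorem}
\label{thm:free}
Let $n\ge2$, $m\ge1$, and $r\ge3$. The free \ais\ of rank $r$ in the variety defined by $x^n\approx x^{n+m}$ has an unsolvable word problem and is not residually finite.
\end{theorem}

\begin{theorem}
\label{thm:finite}
Let $n\ge2$ and $m\ge1$. The identities that hold in all finite \ais{}s satisfying $x^n\approx x^{n+m}$ have no recursively enumerable basis.
\end{theorem}

\begin{remark}
\label{rm:unital}
Idempotency of addition is not essential. Both theorems also hold for semirings in the customary sense, with constants $0$ and $1$ and an arbitrary commutative addition; see Remark~\ref{rm:proof-unital}.
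\end{remark}

The phenomenon is not special to Burnside identities. A term in one variable $x$ is a sum of positive powers of $x$, and its \emph{degree} is the largest exponent. The only term of degree~1 is $x$ itself.

\begin{theorem}
\label{thm:one-variable}
Let $\Sigma$ be a finite set of identities in one variable, all of whose sides have degree at least~$2$. The variety of \ais{}s defined by $\Sigma$ has a decidable equational theory if and only if the two sides of each identity in $\Sigma$ have the same degree.
\end{theorem}

\begin{remark}
We do not treat identities with a side equal to $x$, such as~\eqref{eq:burnside} with $n=1$, nor free Burnside \ais{}s of rank~2. Our argument uses addition in an essential way and does not settle Brzozowski's problem for semigroups satisfying $x^2\approx x^3$.
\end{remark}

The closest earlier results come from substructural logic. Hor\v{c}\'{\i}k~\cite{Hor} proved that most varieties of residuated lattices defined by an inequality $x^k\le x^n$ have an undecidable word problem for \emph{finitely presented} algebras. Chvalovsk\'y and Hor\v{c}\'{\i}k~\cite{CH} proved that residuated lattices satisfying $x\le x^2$ have an undecidable equational theory. In these papers the instructions of a machine are expressed by defining relations or with the help of residuals. Neither is available in a free semiring, so we make the Burnside identity itself execute the instructions.

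Several of our ingredients are borrowed. Protecting a computation by repetition-free words is a well-established device; see~\cite{Mur,KS,Hor}. Rewriting under regular side conditions appears in~\cite{CH}. The description of semiring identities by closed sets of words comes from~\cite{KP}, and syntactic semirings are due to Pol\'ak~\cite{Pol}.

The plan of the proof is as follows. Substituting a sum of words for $x$ turns a Burnside identity into an inference rule with many premises. We supply all premises but one as axioms, so that the rule transforms the remaining premise as a machine would. To show that nothing unintended can be inferred, we exhibit a language that contains the axioms and is closed under the rule. Section~\ref{sec:closed} sets up this method. Section~\ref{sec:queue} simulates a machine by inserting letters, and Sect.~\ref{sec:shrink} provides a way to shrink the resulting long word to a fixed one. Section~\ref{sec:proofs} combines the two constructions in Theorem~\ref{thm:main}, from which the three theorems above follow.

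We use standard facts about regular languages and Turing machines, and the existence of two disjoint recursively enumerable sets that no recursive set separates~\cite{Rog}.

\section{Closed languages}
\label{sec:closed}

Fix integers $k>n\ge2$ and put $m:=k-n$. Our derivations will use only the inequality
\begin{equation}
\label{eq:weak}
x^k\le x+x^2+\dots+x^n,
\end{equation}
whereas our counterexamples will satisfy
\begin{equation}
\label{eq:strong}
x\le x^2,\qquad x^n\approx x^{n+1}.
\end{equation}
Clearly, \eqref{eq:strong} implies \eqref{eq:burnside}, and \eqref{eq:burnside} implies \eqref{eq:weak}.

All alphabets are finite, and $\con(w)$ denotes the set of letters of a word $w$. We identify an \ais\ term over $A$ with a non-empty finite subset of $A^+$, so that addition becomes union. A word $w$ is \emph{derivable} from a language $K\subseteq A^+$ if \eqref{eq:weak} implies $w\le\mathbf v$ for some term $\mathbf v\subseteq K$. Substituting a term $Y$ for $x$ in~\eqref{eq:weak} gives the following rule, where $p,q\in A^*$.
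\begin{itemize}
\item[(D)] If all words in $pYq\cup pY^2q\cup\dots\cup pY^nq$ are derivable from $K$, then so are all words in $pY^kq$.
\end{itemize}

\begin{lemma}
\label{lem:regular}
Given a non-empty regular language $K\subseteq A^+$, one can compute a term $\mathbf v\subseteq K$ such that \eqref{eq:weak} implies $w\le\mathbf v$ for every word $w$ derivable from $K$.
\end{lemma}

\begin{proof}
It suffices to achieve this for all $w\in K$. By induction on $j$, the inequality~\eqref{eq:weak} implies $x^j\le x+\dots+x^{k-1}$ for all $j\ge1$. Express $K$ in terms of letters, union, product, and the iteration $X\mapsto X^+$, and replace each iteration by $X\mapsto X+\dots+X^{k-1}$. Induction on the expression shows that the resulting term has the required properties.
\end{proof}

Call a language $L\subseteq A^*$ \emph{$n$-closed} if for all $p,q,y\in A^*$ and all finite $Y\subseteq A^*$,
\begin{itemize}
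\item[(C1)] $pyyq\in L$ implies $pyq\in L$;
\item[(C2)] $pY^nq\subseteq L$ implies $pY^{n+1}q\subseteq L$.
\end{itemize}
Three observations will be used without further reference.
\begin{itemize}
\item The preimage of an $n$-closed language under a morphism of free monoids is $n$-closed.
\item It suffices to verify (C1) and (C2) when $y$ and the words of $Y$ are non-empty, since a product of $n+1$ words, one of which is empty, is a product of $n$ words.
\item In the presence of (C1), the inclusion $pY^jq\subseteq L$ implies $pY^iq\subseteq L$ for $1\le i\le j$.
\end{itemize}

\begin{lemma}
\label{lem:syntactic}
Let $L\subseteq A^+$ be regular and $n$-closed, let $\mathbf v\subseteq L$ be a term, and let $w\in A^+\setminus L$. Then $w\le\mathbf v$ fails in a finite \ais\ with $0$ and $1$ that satisfies~\eqref{eq:strong}.
\end{lemma}

\begin{proof}
The finite subsets of $A^*$ form an \ais\ with $0$ and $1$. Declare $X$ and $X'$ equivalent if the inclusions $pXq\subseteq L$ and $pX'q\subseteq L$ hold for the same pairs $(p,q)$. This is a congruence. Its index is finite because the class of $X$ is determined by the image of $X$ in the syntactic monoid of $L$. The quotient satisfies~\eqref{eq:strong} by (C1) and (C2). Taking $p$ and $q$ empty shows that $\mathbf v\cup\{w\}$ is not equivalent to $\mathbf v$.
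\end{proof}

The next lemma will reduce the number of variables to three. It relies on Brandenburg's theorem~\cite{Bra}: for every finite alphabet there is a morphism into the free monoid on three letters that sends all letters to words of the same positive length and sends square-free words to square-free words.

\begin{lemma}
\label{lem:three}
For every alphabet $A$ there is an injective morphism $\psi$ from $A^*$ to the free monoid on three letters such that $\psi(L)$ is $n$-closed whenever $L\subseteq A^*$ is.
\end{lemma}

\begin{proof}
Let $L$ be $n$-closed. Let $\varphi$ be an injective morphism whose \emph{blocks}, the images of letters, all have length $\ell$, and suppose that
\begin{itemize}
\item[(i)] if $yy$ is a factor of a word in $\varphi(L)$, then $\ell$ divides $|y|$;
\item[(ii)] if $uv$, $uv'$, and $u'v$ are blocks, then $u=u'$ or $v=v'$.
\end{itemize}
We claim that $\varphi(L)$ is $n$-closed. Let $pY^jq\subseteq\varphi(L)$ with $j\ge2$, where $Y$ is a non-empty set of non-empty words. It suffices to find words $\tilde p$, $\tilde q$, and $\tilde y$ for $y\in Y$ such that
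\begin{equation}
\label{eq:lift}
py_1\cdots y_iq=\varphi(\tilde p\,\tilde y_1\cdots\tilde y_i\,\tilde q)\quad\text{for all } i\ge1\text{ and }y_1,\dots,y_i\in Y.
\end{equation}
By (i), the lengths of all words in $Y$ are divisible by $\ell$. Let $t$ be the remainder of $|p|$ modulo $\ell$. The case $t=0$ is clear. Otherwise, let $u_\alpha$ be the suffix of length $t$ of $\alpha\in Y\cup\{p\}$, and let $v_\beta$ be the prefix of length $\ell-t$ of $\beta\in Y\cup\{q\}$. For a fixed $y\in Y$, the words $u_yv_y$, $u_yv_\beta$, and $u_\alpha v_y$ are blocks. By (ii), either all $u_\alpha$ coincide or all $v_\beta$ coincide. In the first case, moving the common suffix of each factor in $py_1\cdots y_i$ to the beginning of the next factor of $py_1\cdots y_iq$ gives~\eqref{eq:lift}. The second case is symmetric.

The morphism $a\mapsto a'a''$, with two new letters for each $a\in A$, satisfies (i) and (ii). After applying it, we may assume that adjacent letters in the words of $L$ are distinct. It remains to verify (i) and (ii) for Brandenburg's morphism $\varphi$, which is injective since $\varphi(ab)$ is not a square for $a\ne b$.

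If (ii) fails, then $\varphi(a)=uv$, $\varphi(b)=uv'$, and $\varphi(c)=u'v$ with $b\ne a\ne c$. The word $cab$ is square-free, but its image contains $vuvu$, a contradiction.

Suppose that (i) fails for a factor $yy$. If neither copy of $y$ contains a whole block, then $yy$ meets at most three blocks and so lies in the image of a square-free word, which is impossible. Hence one copy contains a block $\varphi(a)$. The corresponding factor of the other copy straddles two adjacent blocks $\varphi(b)\varphi(c)$. Then both $\varphi(ba)$ and $\varphi(ac)$ contain squares, whence $b=a=c$. This contradicts the assumption on adjacent letters.
\end{proof}

\section{The languages $L(R)$}
\label{sec:queue}

A \emph{queue machine} consists of an alphabet $\Gamma$ with at least two letters, a set $P\subseteq\Gamma\times\{0,1\}$, and a partial map $\delta\colon\Gamma\times\Gamma\to\Gamma$. Let $c\in\Gamma^+$ have first letter $a$ and last letter $b$. The \emph{successor} $\sigma(c)$ is defined as follows.
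\begin{itemize}
\item If $(b,|c|\bmod 2)\in P$ and $|c|\ge2$, then $\sigma(c)$ is $c$ with its first letter deleted.
\item If $(b,|c|\bmod 2)\notin P$ and $\delta(a,b)$ is defined, then $\sigma(c):=c\,\delta(a,b)$.
\end{itemize}
In the other cases $c$ has no successor. The \emph{run} from $c$ is the sequence $c,\sigma(c),\sigma^2(c),\dots$, continued as long as possible. Call a word \emph{rigid} if it has no factor $waw$ where $w$ is a non-empty word and $a$ is a letter.

\begin{lemma}
\label{lem:machine}
Let $I_+$ and $I_-$ be disjoint recursively enumerable sets of natural numbers. There are a queue machine, a letter $\top\in\Gamma$, and a computable sequence of words $c_i\in\Gamma^+$ such that
\begin{itemize}
\item[(a)] if $i\in I_+$, then the run from $c_i$ reaches the one-letter word $\top$;
\item[(b)] if $i\in I_-$, then the run from $c_i$ is finite and consists of rigid words other than $\top$.
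\end{itemize}
\end{lemma}

\begin{proof}
Take Thue's infinite square-free word on three letters. Its $j$th letter is computed by a finite automaton from the binary expansion of $j$; see~\cite{AS}. Replace each letter $t$ by $t't''$ and call the result $\tau$. Then $\tau$ is rigid. Indeed, in a factor $waw$ the word $w$ has odd length, so exactly one of its ends cuts a pair $t't''$. Extending $waw$ by one letter on that side yields a square made of whole pairs, which is impossible.

Take a deterministic Turing machine with a one-way infinite tape that accepts the members of $I_+$ and rejects those of $I_-$. Modify it so that the squares used so far carry a prefix of $\tau$ on an additional track. Before attaching a new square, the machine computes the next letter of $\tau$ on further tracks of the old squares. This is possible because the computation needs only logarithmic space.

Now use the usual simulation of a tape by a queue. Close the used part of the tape into a circle by two adjacent squares that carry two new letters on the additional track. A finite automaton holds a bounded non-empty arc of the circle in its state and keeps the rest in a queue. It rotates the circle and performs one step of the Turing machine per revolution. In one step, depending on its state and on the front square, it appends a square to the queue and then removes the front square. It omits the removal when it is attaching a new square to the tape.

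At all times the queue, read along the additional track, contains each of the two new letters at most once. Hence in a factor $waw$ of this track, $w$ contains neither of them. The letter $a$ is not one of them either, as they are adjacent on the circle. So $waw$ would be a factor of $\tau$. Thus the queue is always rigid.

Finally, let the automaton keep track of the parity of the length of the queue. Together with each appended square, let it write its new state and, if the front square is to be removed, the parity of the length before the removal. These enriched squares and a new letter $\top$ form $\Gamma$. The set $P$ consists of $(\top,0)$, $(\top,1)$, and the pairs $(b,\varepsilon)$ such that the parity $\varepsilon$ is written in $b$. The map $\delta$ follows the automaton, takes the value $\top$ upon acceptance, and is undefined upon rejection. Once $\top$ has been appended, all other letters get deleted. It remains to let $c_i$ encode the initial configuration with input $i$.
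\end{proof}

Given any queue machine, we encode its runs as follows. Take letters $e_1,\dots,e_n$ and, for each $a\in\Gamma$, a word $g_a$ of length $m$, all the letters involved being distinct. They form an alphabet $\Delta$, and the words of $\Delta^*$ are called \emph{cells}. Fix an order on $\Gamma$ and define the \emph{standard} cells
\[
\cF:=e_1\cdots e_n\prod_{b\in\Gamma}g_b,\qquad
[a]:=e_1\cdots e_n\prod_{b\in\Gamma\setminus\{a\}}g_b\quad(a\in\Gamma),\qquad
\cO:=e_1\cdots e_n.
\]
We assign to them the \emph{heights} $0$, $1$, and $2$, respectively. Standard cells have no repeated letters, and standard cells of equal height have equal length. A cell is \emph{defective} if it does not contain $e_1\cdots e_n$ as a scattered subword.

Let $\Theta:=\Delta\cup\{\#_0,\#_1\}$. A sequence of cells is written as a word over $\Theta$ with alternating \emph{separators}:
\[
\langle h_1,h_2,\dots,h_N\rangle:=h_1\#_1h_2\#_0h_3\#_1\cdots h_N\#_{N\bmod2}.
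\]
Inside angle brackets, $\cF^i$ and $\cO^j$ denote sequences of $i$ and $j$ equal cells, and $[a_1\cdots a_s]$ denotes the sequence $[a_1],\dots,[a_s]$. The \emph{records} of $c\in\Gamma^+$ are the words in
\[
T(c):=\{\langle\cF^i,[c],\cO^j\rangle\mid i,j\ge1\}.
\]
A move of the machine changes one cell of a record, from $\old(c)$ to $\new(c)$. For a word $c$ that has a successor and a cell $h$ with $\con(h)\subseteq\con(\new(c))$, define the language $T(c,h)$ by the following table.
\[
\begin{array}{c|c|c|c}
\text{move}&\old(c)&\new(c)&T(c,h)\\ \hline
c=ac',\ \sigma(c)=c'&[a]&\cF&\{\langle\cF^i,h,[c'],\cO^j\rangle\mid i,j\ge1\}\\
\sigma(c)=ca&\cO&[a]&\{\langle\cF^i,[c],h,\cO^j\rangle\mid i,j\ge1\}
\end{array}
\]
Let $G$ be the union of all languages $T(c,h)$ with defective $h$. Since a move depends only on the first letter, the last letter, and the parity of the length, $G$ is regular. The next lemma says that $G$ supplies all premises but one for an application of~(D) that performs a move.

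\begin{lemma}
\label{lem:move}
If $c$ has a successor, there are a finite set $Y\subseteq\Delta^+$ and a word $v\in\Delta^*$, both involving only letters of $\new(c)$, such that $\new(c)\in Y^kv$ and every cell in $Yv\cup\dots\cup Y^nv$ other than $\old(c)$ is defective.
\end{lemma}

\begin{proof}
For both kinds of moves, we can write $\old(c)=e_1\cdots e_nuv$ and $\new(c)=e_1\cdots e_nugv$ with $|g|\ge m$. Cut $g$ into $m$ non-empty pieces, and let $Y$ consist of these pieces and the words $e_1,\dots,e_{n-1},e_nu$. A product of at most $n$ words from $Y$ contains $e_1\cdots e_n$ as a scattered subword only if it equals $e_1\cdots e_nu$.
\end{proof}

Let $R\subseteq\Gamma^+$ be a finite set of rigid words closed under taking successors. Define $L(R)$ as the union of $G$, the languages $T(c)$ with $c\in R$, and the languages $T(c,h)$ for which
\begin{equation}
\label{eq:content}
\begin{aligned}
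&c\in R\ \text{ and }\ \con(h)\supseteq\con(\old(c)),\qquad\text{or}\\
&\sigma(c)\in R\ \text{ and }\ \con(h)=\con(\new(c)).
\end{aligned}
\end{equation}
Only finitely many $c$ occur in~\eqref{eq:content}, so $L(R)$ is regular. A standard cell $h$ satisfying~\eqref{eq:content} is either $\old(c)$ or $\new(c)$. With this in mind, the following properties are read off the definition.
\begin{itemize}
\item[(P1)] In a word of $L(R)$, the heights of the standard cells do not decrease from left to right. At most one cell is non-standard. If there is one, it has two neighbors, of heights $0$ and $1$ or of heights $1$ and $2$.
\item[(P2)] A word all of whose cells are standard lies in $L(R)$ if and only if it is a record of a member of $R$.
\item[(P3)] A word stays in $L(R)$ if the number of its cells $\cF$, or of its cells $\cO$, is changed to another positive number.
\item[(P4)] A word of $L(R)$ with a defective cell lies in $G$. It stays in $G$ if its sequence of cells of height~1 is replaced by another such sequence with the same first cell, the same last cell, and the same parity of length.
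\item[(P5)] In a word of $L(R)$ without a defective cell, the cells of height~1 spell a rigid word.
\end{itemize}

\begin{proposition}
\label{prop:LR}
The language $L(R)$ is $n$-closed.
\end{proposition}

\begin{proof}
Write $L:=L(R)$. Call a non-empty word \emph{long} if it contains a separator and \emph{short} otherwise.

\smallskip
\emph{Step 1: \textup{(C1)} and \textup{(C2)} for short words.}
Let $Y$ be a non-empty set of short words with $pY^jq\subseteq L$ for some $j\ge2$. The words in $pY^+q$ differ in only one cell, which we call the variable cell. For $y\in Y$, the variable cell $h$ of $py^jq$ has a repeated letter and so is non-standard. Hence $py^jq\in T(c,h)$ for some $c$. The other cells determine the kind of the move and the word $c$, except for its first letter in the case of a deletion. In particular, they determine $\Delta':=\con(\new(c))$. Therefore the variable cell of every word in $pY^+q$ is a word over $\Delta'$.

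Let $S$ be the set of all words over $\Delta'$ that yield a word of $L$ when put in place of the variable cell. Then $S$ contains all defective words over $\Delta'$. Moreover,
\begin{equation}
\label{eq:up}
\text{if $h\in S$ is not defective and $\con(h)\subseteq\con(h')\subseteq\Delta'$, then $h'\in S$.}
\end{equation}
For non-standard $h$, this is immediate from~\eqref{eq:content}. For standard $h$, property (P2) shows that either $h=\old(c)$ and $c\in R$ for one of the possible words $c$, or $h=\new(c)$ and $\sigma(c)\in R$. So \eqref{eq:content} applies again.

To prove (C1), take $Y=\{y\}$ and $j=2$. If the variable cell of $pyq$ is defective, it lies in $S$. Otherwise the variable cell of $pyyq$ is not defective either and has the same letters, so \eqref{eq:up} applies.

To prove (C2), take $j=n$ and consider $py_1\cdots y_{n+1}q$ with $y_1,\dots,y_{n+1}\in Y$. We may assume that its variable cell contains $e_1\cdots e_n$ as a scattered subword. These $n$ letters miss one of the factors $y_i$. Removing that factor leaves a word of $pY^nq$ whose variable cell is not defective, and \eqref{eq:up} applies.

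\smallskip
\emph{Step 2: \textup{(C1)} for long words.}
Let $y$ be long and $pyyq\in L$. As separators alternate, $y$ contains an even number of them. So the sequence $W_y$ of cells between the first and the last separator of $y$ has odd length. The word $pyyq$ contains the consecutive cells $W_y,h,W_y$, where $h$ is the cell formed at the junction of the two copies of $y$. The cells of $W_y$ occur twice and hence are standard. By (P1), they have a common height $\eta(y)$, and $h$ is a standard cell of the same height.

The word $pyq$ is obtained by removing the cells $h,W_y$, whose number is even. If $\eta(y)\ne1$, then $pyq\in L$ by (P3). If $\eta(y)=1$, then $pyyq$ has a defective cell by (P5), and $pyq\in L$ by (P4). This completes the proof of (C1).

\smallskip
\emph{Step 3: \textup{(C2)} when $Y$ contains a long word $y$.}
Let $pY^nq\subseteq L$, so that $pYq\cup pY^2q\subseteq L$.

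Suppose that $Y$ also contains a short word $s$. The cell of $pssq$ that contains $ss$ is non-standard. By (P1), its neighbors $\lambda$ and $\rho$, which lie in $p$ and $q$ respectively, are standard cells of consecutive heights. The word $pyq$ contains consecutive cells $\lambda,h_1,W_y,h_2,\rho$, and so $\eta(y)$ is the height of $\lambda$ or of $\rho$. In the first case, (P1) shows that the cell between $\lambda$ and $W_y$ is standard of height $\eta(y)$ both in $pyq$ and in $psyq$. This is impossible, since these two cells have different lengths. In the second case, comparing $pyq$ with $pysq$ gives the same contradiction.

Thus all words in $Y$ are long. For $y,y'\in Y$, applying (P1) to $pyy'q$ and $py'yq$ shows that $\eta(y)=\eta(y')=:\eta$ and that the cell at the junction of $y$ and $y'$ is standard of height $\eta$. Hence a word $w=py_1\cdots y_{n+1}q\in pY^{n+1}q$ arises from $py_1y_{n+1}q\in L$ by replacing the cell between $W_{y_1}$ and $W_{y_{n+1}}$ with an odd number of standard cells of height $\eta$. If $\eta\ne1$, then $w\in L$ by (P3).

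Let $\eta=1$. By (P4), it suffices to show that each word $pyy'q$ with $y,y'\in Y$ has a defective cell. Suppose that it has none. By (P5), both $pyyq$ and $py'y'q$ have defective cells. In $pyyq$ this can only be the cell at the junction of $y$ and $q$, and in $py'y'q$ it can only be the cell at the junction of $p$ and $y'$. But then $py'yq\in L$ has two defective cells, contrary to (P1).
\end{proof}

\begin{remark}
\label{rm:records}
For a machine that has no moves at all, $L(\{c\})=T(c)$. Hence $T(c)$ is $n$-closed for every rigid word $c$.
\end{remark}

\section{The languages $C_n$}
\label{sec:shrink}

The simulation in Sect.~\ref{sec:queue} only inserts letters, so an accepting run ends with a record whose length is not known in advance. The rule (D) can also shorten words, because a premise containing $xx$ may be longer than a conclusion containing $x$ once. We now construct axioms that allow such steps.

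Take new letters $z,o,b_0,\dots,b_m,d_3,\dots,d_n$ and put
\[
b:=b_0b_1\cdots b_m,\qquad d:=d_nd_{n-1}\cdots d_3.
\]
The word $d$ is empty if $n=2$. Let $H$ be the set of all words $z^i\,b\,o\,v$ over $\{z,o,b_0,\dots,b_m\}$ such that $i\ge1$ and $v$ involves at most one of the letters $b_0,\dots,b_m$. We call the prefix $z^i\,b\,o$ the \emph{head} of such a word.

Let $C_2$ consist of $H$ and of all words over $\{z,o,b_0,\dots,b_m\}$ that do not begin with $z$. For $j=3,\dots,n$, add the letter $d_j$ to the alphabet, and let $C_j$ consist of the words that either do not begin with $d_j$ or fall into $C_{j-1}$ when all occurrences of $d_j$ are erased. All these languages are regular.

\begin{proposition}
\label{prop:Cn}
The language $C_n$ is $n$-closed.
\end{proposition}

\begin{proof}
We first show that $C_2$ is 2-closed. For non-empty $y$, we have the following fact:
\begin{equation}
\label{eq:head}
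\text{if $pyyq\in H$, then either $py\in z^+$ or $py$ contains the whole head.}
\end{equation}
Indeed, otherwise $py=z^ib_0\cdots b_j$ for some $i,j$. The next letter of the head does not occur in $py$, although it is the first letter of $y$.

Condition (C1) follows from~\eqref{eq:head}, since $pyq$ and $pyyq$ begin with the same letter. To prove (C2), let $pY^2q\subseteq C_2$ and $w=py_1y_2y_3q$ with $y_1,y_2,y_3\in Y$. We may assume that $w$ begins with $z$. Then $py_1Yq\subseteq H$.

Suppose that $py_1\in z^+$. Since $py_1y_1q\in H$, the word $q$ has a prefix in $z^*bo$. If some $y\in Y$ were not a power of $z$, then the letter $b_0$ of the head of $py_1yq$ would lie in $y$. The factor $b$ of $q$ would then come after the head, which is impossible as $m\ge1$. Hence $Y\subseteq z^+$ and $w\in H$.

By~\eqref{eq:head}, it remains to consider the case where $py_1$ contains the whole head. The letter $b_0$ of the head lies in $p$, for otherwise $b$ would be a factor of $y_1$ and would recur in $py_1y_1q$. So $pY^2q\subseteq H$, and by~\eqref{eq:head} the part of the head outside $p$ is a common prefix of all words in $Y$.

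Suppose that two distinct letters $b_i,b_j$ occur in $w$ after the head. Since $py_1Yq\subseteq H$, one of them occurs in $y_2$, the other occurs in $y_3$, and neither occurs in $y_1$ beyond the common prefix. Neither occurs in the common prefix, for otherwise $y_2$ or $y_3$ would contain both. Then both letters occur after the head in $py_2y_3q\in H$, a contradiction. Hence $w\in H$.

Now suppose that $C_{j-1}$ is $(j-1)$-closed, and let $C'$ be its preimage under erasing $d_j$. Then $C'$ is $(j-1)$-closed, and (C1) for $C_j$ is clear. Let $pY^jq\subseteq C_j$, and suppose that $w=py_1\cdots y_{j+1}q\in pY^{j+1}q$ begins with $d_j$. All words in $py_1Y^{j-1}q$ begin with $d_j$ and therefore lie in $C'$. Hence $w\in py_1Y^jq\subseteq C'\subseteq C_j$. Thus $C_j$ is $j$-closed.
\end{proof}

\begin{lemma}
\label{lem:shrink}
Let $x\in z^+boz^*$, $q\in o\{o,z\}^*$, and $Y:=\{d_3,\dots,d_n,x,b_0,\dots,b_m\}$. Then $dxbq\in Y^kq\setminus C_n$, and every word in $Yq\cup\dots\cup Y^nq$ other than $dxxq$ belongs to $C_n$.
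\end{lemma}

\begin{proof}
The word $dxb$ is a product of $(n-2)+1+(m+1)=k$ words from $Y$, and $dxbq\notin C_n$ because $xbq\notin C_2$.

Let $y_1\cdots y_jq\notin C_n$, where $j\le n$ and $y_1,\dots,y_j\in Y$. By the definition of $C_n$, all of $d_n,\dots,d_3$ occur among the factors $y_i$. Their first occurrences come in this order and precede all factors from $\{x,b_0,\dots,b_m\}$. So there are at most two factors of the latter kind, and their product followed by $q$ lies outside $C_2$. This word must begin with $z$, so the first of these factors is $x$. Since $xq$ and all words $xb_iq$ belong to $H$, there is a second factor, and it is $x$ as well. Hence $y_1\cdots y_j=dxx$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{theorem}
\label{thm:main}
Let $k>n\ge2$, and let $I_+$ and $I_-$ be disjoint recursively enumerable sets. There are a word $\mathbf w$ and a computable sequence of terms $\mathbf v_i$, all in the same three variables, such that
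\begin{itemize}
\item[(a)] if $i\in I_+$, then $\mathbf w\le\mathbf v_i$ holds in every \ais\ satisfying~\eqref{eq:weak};
\item[(b)] if $i\in I_-$, then $\mathbf w\le\mathbf v_i$ fails in a finite \ais\ with $0$ and $1$ satisfying~\eqref{eq:strong}.
\end{itemize}
\end{theorem}

\begin{proof}
Take the queue machine of Lemma~\ref{lem:machine}, and put
\[
\Lambda:=\Theta\cup\{o,b_0,\dots,b_m,d_3,\dots,d_n\}.
\]
Let $\theta\colon\Lambda^*\to\Theta^*$ erase the letters outside $\Theta$. Let $\pi$ be the morphism on $\Lambda^*$ that sends every letter of $\Theta$ to $z$ and fixes the other letters.

Take further letters $f_0,f_1,\dots,f_n$ and $\$$, and divide $\{f_0,\dots,f_n\}^*$ into three classes:
\begin{itemize}
\item $\Phi_1$ consists of the words that contain all of $f_1,\dots,f_n$ but not $f_0$;
\item $\Phi_2$ consists of the words that miss one of $f_1,\dots,f_n$;
\item $\Phi_3$ consists of the words that contain all of $f_0,f_1,\dots,f_n$.
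\end{itemize}
Our axioms form the regular language
\[
K_i:=\Phi_1\,\$\,\theta^{-1}\bigl(G\cup T(c_i)\bigr)\ \cup\ \Phi_2\,\$\,\theta^{-1}\bigl(T(\top)\bigr)\ \cup\ \Phi_3\,\$\,\pi^{-1}(C_n).
\]
Put $Z:=\langle\cF,\cF\rangle$ and, for $j\ge0$,
\[
x_j:=Z\,b\,o\,Z^j,\qquad q_0:=o\,\langle[\top],\cO\rangle,\qquad q_{j+1}:=o\,Z^jq_j,\qquad u_j:=d\,x_j\,b\,q_j.
\]
Then
\begin{equation}
\label{eq:square}
u_{j+1}=d\,x_jx_j\,q_j.
\end{equation}
The word $\theta(u_j)$ is a record of $\top$ with more than $j$ cells $\cF$, and each of its cells occupies consecutive positions in $u_j$. Finally, put $f:=f_1\cdots f_nf_0^m$ and $w:=f\,\$\,u_0$.

\smallskip
\emph{Claim 1. If $i\in I_+$, then $w$ is derivable from $K_i$.}

Suppose that the run from $c_i$ reaches $\top$ in $t$ moves. Start with $u_t$ and undo these moves one at a time, changing a cell $\new(c)$ back to $\old(c)$ and keeping the letters outside $\Theta$ in place. There are enough cells $\cF$ for the first of them to stay unchanged. We obtain words $u^{(0)},\dots,u^{(t)}=u_t$ such that $\theta(u^{(s)})\in T(\sigma^s(c_i))$.

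Let $\alpha\in\Phi_1$. Then $\alpha\,\$\,u^{(0)}\in K_i$. If $\alpha\,\$\,u^{(s)}$ is derivable, apply (D) inside the cell that is to change, using the set $Y$ of Lemma~\ref{lem:move}. All premises other than $\alpha\,\$\,u^{(s)}$ lie in $\alpha\,\$\,\theta^{-1}(G)$, so $\alpha\,\$\,u^{(s+1)}$ is derivable. Hence $\alpha\,\$\,u_t$ is derivable for every $\alpha\in\Phi_1$.

For $\alpha\in\Phi_2$, the word $\alpha\,\$\,u_t$ belongs to $K_i$. Every word of length at most $n$ over $\{f_0,\dots,f_n\}$ lies in $\Phi_1\cup\Phi_2$. So (D) with $Y=\{f_0,\dots,f_n\}$ shows that $f\,\$\,u_t$ is derivable.

Now apply (D) with $p=f\,\$$, $q=q_j$, and $Y=\{d_3,\dots,d_n,x_j,b_0,\dots,b_m\}$. By Lemma~\ref{lem:shrink} and~\eqref{eq:square}, all premises other than $f\,\$\,u_{j+1}$ lie in $f\,\$\,\pi^{-1}(C_n)\subseteq K_i$, and $f\,\$\,u_j$ is among the conclusions. Doing this for $j=t-1,\dots,0$ derives $w$.

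\smallskip
\emph{Claim 2. If $i\in I_-$, then $K_i$ is contained in a regular $n$-closed language $L$ with $w\notin L$.}

Let $R$ be the set of words in the run from $c_i$, and put
\[
L_1:=\theta^{-1}(L(R)),\qquad L_2:=\theta^{-1}(T(\top)),\qquad L_3:=\pi^{-1}(C_n).
\]
These languages are regular. They are $n$-closed by Proposition~\ref{prop:LR}, Remark~\ref{rm:records}, and Proposition~\ref{prop:Cn}. Since $\top\notin R$, property (P2) gives $L_1\cap L_2=\varnothing$. Let
\[
L:=\Phi_1\,\$\,L_1\ \cup\ \Phi_2\,\$\,L_2\ \cup\ \Phi_3\,\$\,L_3.
\]
Then $K_i\subseteq L$. Also $w\notin L$, because $f\in\Phi_3$ and $\pi(u_0)\notin C_n$ by Lemma~\ref{lem:shrink}.

Every word of $L$ contains exactly one letter $\$$. So under the hypothesis of (C1) or (C2), this letter lies in $p$ or in $q$. If it lies in $p$, the part to its left is fixed, and the conclusion follows from the closedness of one of $L_1,L_2,L_3$.

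If it lies in $q$, the part to its right is fixed. The admissible left parts then form a union $S$ of classes $\Phi_j$ that does not include both $\Phi_1$ and $\Phi_2$, and we must check that $S$ is $n$-closed. Condition (C1) is clear. Let $pY^nq\subseteq S$, where $p$, $q$, and $Y$ are now over $\{f_0,\dots,f_n\}$, and let $\alpha=py_1\cdots y_{n+1}q\in pY^{n+1}q$. One of the factors $y_j$ can be removed without losing any of the letters $f_1,\dots,f_n$ present in $\alpha$. This leaves a word $\alpha'\in S$. Either $\alpha$ and $\alpha'$ lie in the same class, or $\alpha\in\Phi_3$ and $\alpha'\in\Phi_1$. In the latter case $S\cap\Phi_2=\varnothing$ and $y_j$ contains $f_0$, so the word $py_j^nq\in S$ lies in $\Phi_3$. In both cases $\alpha\in S$, which proves Claim~2.

\smallskip
Let $\mathbf v'_i\subseteq K_i$ be the term given by Lemma~\ref{lem:regular}, and let $\psi$ be the morphism of Lemma~\ref{lem:three} for our alphabet. Put $\mathbf w:=\psi(w)$ and $\mathbf v_i:=\psi(\mathbf v'_i)$. Then (a) follows from Claim~1 by substitution, and (b) follows from Claim~2 by applying Lemma~\ref{lem:syntactic} to $\psi(L)$.
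\end{proof}

From now on, we apply Theorem~\ref{thm:main} to sets $I_+$ and $I_-$ that no recursive set separates. This yields the following consequence.
\begin{itemize}
\item[(U)] If a class of \ais{}s satisfies~\eqref{eq:weak} and contains all finite \ais{}s satisfying~\eqref{eq:strong}, then its set of identities in three variables is not recursive.
\end{itemize}
Indeed, the set of all $i$ for which $\mathbf w\le\mathbf v_i$ holds in the class contains $I_+$ and misses $I_-$.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Apply (U), with $k=n+m$, to the variety defined by~\eqref{eq:burnside}. It follows that its free \ais\ of rank~3 has an unsolvable word problem. The identities of the variety form a recursively enumerable set. If this free \ais\ were residually finite, the three-variable identities that fail in the variety could be enumerated too, by inspecting its finite members. The word problem would then be solvable. Both conclusions pass to ranks $r>3$, since the free \ais\ of rank $r$ contains that of rank~3.
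\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The identities that fail in some finite \ais\ satisfying~\eqref{eq:burnside} form a recursively enumerable set. If the remaining identities had a recursively enumerable basis, they would form a recursively enumerable, and hence a recursive, set. This contradicts (U).
\end{proof}

\begin{remark}
\label{rm:proof-unital}
Let $S$ be a semiring with $0$ and $1$ that satisfies~\eqref{eq:burnside}, its addition being commutative but not necessarily idempotent. Substituting $1+1$ for $x$ gives $2^n\cdot1=2^{n+m}\cdot1$. Hence, with $N:=2^{n+m}-2^n$, the element $\varepsilon:=N\cdot1$ satisfies $\varepsilon+\varepsilon=\varepsilon=\varepsilon^2$. The map $s\mapsto\varepsilon s$ preserves addition and multiplication, and its image is an \ais\ satisfying~\eqref{eq:burnside}. So the identity $N\mathbf w+N\mathbf v_i\approx N\mathbf v_i$ holds in $S$ if $i\in I_+$. If $i\in I_-$, it fails in the finite semiring of Theorem~\ref{thm:main}(b). The two preceding proofs therefore apply, which justifies Remark~\ref{rm:unital}.
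\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:one-variable}]
Suppose that some identities in $\Sigma$ have sides of different degrees. Let $n\ge2$ be the least degree of a side of such an identity, and let $k>n$ be the degree of its other side. This identity implies~\eqref{eq:weak}. On the other hand, \eqref{eq:strong} implies that every one-variable term of degree $j$ equals $x^{\min(j,n)}$, so \eqref{eq:strong} implies all identities in $\Sigma$. By (U), the equational theory is undecidable.

Conversely, suppose that the sides of each identity in $\Sigma$ have the same degree. It suffices to decide whether $\Sigma$ implies $w\le\mathbf v$ for a word $w$ and a term $\mathbf v$ over an alphabet $A$. Let $L$ be the least language that contains $\mathbf v$ and satisfies
\[
p\,\mathbf s(Y)\,q\subseteq L\iff p\,\mathbf t(Y)\,q\subseteq L
\]
for all identities $\mathbf s(x)\approx\mathbf t(x)$ in $\Sigma$, all terms $Y$ over $A$, and all $p,q\in A^*$. The longest words in $\mathbf s(Y)$ and in $\mathbf t(Y)$ have equal length. Hence no word in $L$ is longer than the longest word in $\mathbf v$, and $L$ can be computed.

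If $w\in L$, then $\Sigma$ implies $w\le\mathbf v$. If $w\notin L$, restrict the congruence defined in the proof of Lemma~\ref{lem:syntactic} to the terms over $A$. The quotient satisfies $\Sigma$ and violates $w\le\mathbf v$.
\end{proof}

\end{document}
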